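\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LAR}{\operatorname{Lar}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inprob}{\stackrel{p}{\rightarrow}}
\newcommand{\indist}{\stackrel{d}{\rightarrow}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\qv}{\mathbf{q}}
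\newcommand{\sv}{\mathbf{s}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Tm}{\mathbf{T}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}

\begin{document}

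\begin{center}
{\bf\Large A short proof of consistency and limit distributions\\[3pt] for least angle regression}

\vspace{8pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gregory and Nordman (2026) showed that least angle regression (LAR) consistently estimates a population path, and they found the joint limit distribution of its step correlations. We give a short, self-contained proof of both statements. After division by its largest absolute entry, the vector of LAR correlations moves along straight lines in a fixed cube, and each coordinate freezes on reaching the boundary. This walk depends continuously on its inputs as long as coordinates freeze one at a time. Applying that fact to the signal gives consistency, and applying it again to the noise gives the limit distribution. A concavity inequality shows that one of the two margin conditions in the original theorems follows from the other, so it can be dropped. We also determine exactly how large the last population correlation must be for consistency when all variables are active.
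\end{abstract}

\section{Introduction}

The least angle regression (LAR) algorithm of \citet{efron} builds a linear prediction of a response $\yv$ by admitting the columns of a design matrix $\Xm$ in succession. Its output includes an ordering of the columns, a sign for each, and a decreasing sequence of \emph{step correlations}, also called knots. Tests based on the knots were developed by \citet{lockhart}, \citet{ttlt} and \citet{azais} for Gaussian errors. \citet{gn}, abbreviated GN below, instead treat the output as an estimate of what LAR would return for the mean $\bmu$ of $\yv$. Their main result comes in two parts. The sample path recovers the population path (GN, Theorem~14). Further, the scaled errors of the step correlations have a joint limit, which is normal on the population steps and is an explicit function of an independent normal vector on the remaining steps (GN, Theorem~17).

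The proof in GN, which is the only one we know of, compares the ratios that decide which variable enters next. The denominator of each ratio involves an estimated sign and must be kept away from zero. This requires a case analysis and a technical condition (M1), in addition to a separation condition (M2). The correlation vectors are then handled by a separate expansion, and the steps driven by noise by a family of ordering regions that vary with the sample size.

We follow instead the vector of correlations divided by its largest absolute entry. This vector performs a simple walk in the cube $[-1,1]^p$, and the point at which a ray leaves a face of the cube depends continuously on the ray. Both theorems follow from this one observation, with no comparison between sample and population ratios. The population walk must only stay a fixed distance from the sides of the cube that it has not reached, and we deduce this from (M2) by concavity. In particular, (M1) is redundant.

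The geometry has a history. \citet{tt} compute a dual path for the Lasso in the shrinking box $[-\lambda,\lambda]^p$ and show that one obtains LAR by forbidding coordinates to leave the boundary. Our walk is that path divided by $\lambda$, a scaling familiar from work on Lasso screening \citep{wang}. The entrance ratios appear in \citet{lockhart} and \citet{ttlt}. The link between knots and Gram--Schmidt innovations appears in \citet{azais} and in Lemmas 6 and 7 of GN. From GN we also take the idea of writing the scaled errors as projections of the noise and then using a continuous mapping theorem. What is added here is the concavity bound and the use of a single continuity lemma for the whole path. Every property of LAR that we need is proved below.

Section~\ref{sec:lar} recalls the algorithm, and Section~\ref{sec:walk} describes the walk in three lemmas. Section~\ref{sec:est} states the two theorems. Section~\ref{sec:last} treats a boundary case in which (M2) must be read with care, and Section~\ref{sec:disc} concludes. All proofs are in the Appendix. As in GN, the design is nonrandom and the number $p<n$ of its columns is fixed.

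\section{The LAR algorithm}
\label{sec:lar}

Let $\Xm$ be an $n\times p$ matrix with linearly independent columns $\xv_1,\dots,\xv_p$ of unit norm. We state the algorithm for an arbitrary vector $\bmu\in\mathbb{R}^n$.

\begin{alg}[$\LAR(\Xm,\bmu)$]
\label{alg:lar}
Start from $\bmu_0\equiv\zero$ and repeat for $k=1,2,\dots$:
\begin{enumerate}[itemsep=0pt]
\item Put $\cv_k\equiv\Xm^T(\bmu-\bmu_{k-1})$ and $C_k\equiv\|\cv_k\|_\infty$. Stop if $C_k=0$.
\item Put $\calA_k\equiv\{j:|(\cv_k)_j|=C_k\}$ and $\Xm_k\equiv[\sign((\cv_k)_j)\xv_j,\ j\in\calA_k]$.
\item Put $\vv_k\equiv\Xm_k(\Xm_k^T\Xm_k)^{-1}\one$, $A_k\equiv1/\|\vv_k\|$, $\av_k\equiv A_k\vv_k$ and $\wv_k\equiv\Xm^T\av_k$.
\item For $j\notin\calA_k$, let $\gamma_{k,j}$ be the positive zero of
\begin{equation}
\label{eq:f}
f_{k,j}(\gamma)\equiv C_k-\gamma A_k-|(\cv_k)_j-\gamma(\wv_k)_j|.
\end{equation}
Put $\gamma_k\equiv\min_{j\notin\calA_k}\gamma_{k,j}$, or $\gamma_k\equiv C_k/A_k$ if $|\calA_k|=p$.
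\item Put $\bmu_k\equiv\bmu_{k-1}+\gamma_k\av_k$.
\end{enumerate}
\end{alg}

The function $f_{k,j}$ is concave, positive at $0$ and nonpositive at $C_k/A_k$. It therefore has exactly one positive zero, and $\gamma_{k,j}\le C_k/A_k$. Since $f_{k,j}$ is the minimum of two affine functions, this zero is the smallest positive root of either, as in \citet{efron}. It also equals the expression used by GN,
\[
\frac{C_k-r(\cv_k)_j}{A_k-r(\wv_k)_j},\qquad r\equiv\sign\Big((\cv_k)_j-\frac{C_k}{A_k}(\wv_k)_j\Big).
\]
This is clear for $r=0$. For $r\ne0$ the expression is the root of one of the two affine functions, and the other is positive at both ends of $[0,C_k/A_k]$.

Write $\Pm_B$ for the orthogonal projection onto the span of $\{\xv_j:j\in B\}$, and $\Pm_k\equiv\Pm_{\calA_k}$. We set $\calA_0\equiv\emptyset$, $\vv_0\equiv\zero$ and $A_0\equiv\infty$, and we take $C_k\equiv0$ once the algorithm has stopped. Following GN, we call a path \emph{prototypical} with $m$ steps if it stops with $C_{m+1}=0$ and each step $k=1,\dots,m$ admits a single new index $j_k$. The sign of this index is $s_k\equiv\sign((\cv_k)_{j_k})$.

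\section{Understanding LAR as a walk in a cube}
\label{sec:walk}

For $\uv\in[-1,1]^p$, call the coordinates in $B(\uv)\equiv\{j:|(\uv)_j|=1\}$ \emph{frozen}. Two points lie in the same \emph{face} if they have the same frozen coordinates with the same signs. For a positive definite $p\times p$ matrix $\Gm$ and an index set $B$, define a matrix $\Mm_B=\Mm_B(\Gm)$ by
\[
\Mm_B\bv\equiv\bv-\Gm_{\cdot,B}\Gm_{B,B}^{-1}\bv_B,\qquad \Mm_\emptyset\equiv\Id.
\]
The vector $\Mm_B\bv$ vanishes on $B$, and $\Mm_B$ annihilates the columns of $\Gm$ indexed by $B$. Directly from the definition,
\begin{equation}
\label{eq:M}
\Mm_{B'}\Mm_B=\Mm_{B'}\quad(B\subseteq B'),\qquad \Mm_B(\Xm^T\Xm)\,\Xm^T=\Xm^T(\Id-\Pm_B).
\end{equation}

\begin{definition}
The walk $W(\Gm,\uv,\bv)$ starts from $\uv_0\equiv\uv\in[-1,1]^p$ at time $t_0\equiv0$. On arriving at $\uv_k$ at time $t_k$, it takes the velocity $\dv_k\equiv\Mm_{B(\uv_k)}\bv$. If $\dv_k=\zero$, the walk ends. Otherwise it moves until the first time $t_{k+1}>t_k$ at which a further coordinate reaches $\pm1$, arriving at
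\begin{equation}
\label{eq:move}
\uv_{k+1}\equiv\uv_k+(t_{k+1}-t_k)\dv_k .
\end{equation}
A move is \emph{simple} if it freezes exactly one new coordinate. The walk is \emph{regular} if all its moves are simple and it ends with every coordinate frozen.
\end{definition}

The first lemma says that simple moves are both stable and typical.

\begin{lemma}
\label{lem:walk}
The walk $W(\Gm,\uv,\bv)$ has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Suppose that it begins with $\ell$ simple moves, and let $(\Gm',\uv',\bv')\to(\Gm,\uv,\bv)$ with $\uv'$ in the face of $\uv$. Then eventually the first $\ell$ moves of $W(\Gm',\uv',\bv')$ exist and reach the same faces, and $(t_k',\uv_k')\to(t_k,\uv_k)$ for $k\le\ell$.
\item Let $B=B(\uv_k)$. At time $t=t_k$, and during the next move if there is one, the position is
\[
\hv+t\,\Mm_B\bv,\qquad\text{where }\ \hv\equiv\Gm_{\cdot,B}\Gm_{B,B}^{-1}(\uv_k)_B+\Mm_B\uv .
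\]
\item For fixed $\Gm$ and $\uv$, the walk is regular for Lebesgue-almost every $\bv$.
\end{enumerate}
\end{lemma}

The second lemma identifies LAR with such a walk, in which time is the reciprocal of the current correlation.

\begin{lemma}
\label{lem:lar}
Let $\bmu\in\mathbb{R}^n$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The walk $W(\Xm^T\Xm,\zero,\Xm^T\bmu)$ makes exactly one move for each step of $\LAR(\Xm,\bmu)$ with $C_k>0$. For these steps,
\[
t_k=1/C_k,\qquad \uv_k=\cv_k/C_k,\qquad B(\uv_k)=\calA_k,\qquad C_{k+1}=C_k-\gamma_kA_k .
\]
\item Suppose that a single index $j_k$ enters on step $k$, with sign $s_k$. Let $\qv_k$ be the unit vector in the direction of $(\Id-\Pm_{k-1})\xv_{j_k}$. Then
\begin{equation}
\label{eq:knot}
s_k\big(A_k^{-2}-A_{k-1}^{-2}\big)^{1/2}C_k=\qv_k^T\bmu .
\end{equation}
\end{enumerate}
\end{lemma}

The third lemma shows that a separation between entrances keeps the unfrozen coordinates away from $\pm1$.

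\begin{lemma}
\label{lem:margin}
Suppose that $\LAR(\Xm,\bmu)$ is prototypical with $m\ge1$ steps and that, for some $\delta>0$,
\begin{equation}
\label{eq:sep}
C_1-|(\cv_1)_j|\ge\delta\quad(j\ne j_1),\qquad
A_k(\gamma_{k,j}-\gamma_k)\ge\delta\quad(1\le k<m,\ j\notin\calA_{k+1}).
\end{equation}
Let $K>\max\{C_1,\delta\}$ and $\tau\equiv(\delta/K)^p$. Then, for $1\le k\le\min\{m,p-1\}$,
\[
C_k\ge\delta\qquad\text{and}\qquad\max_{j\notin\calA_k}|(\cv_k)_j|/C_k\le1-\tau .
\]
\end{lemma}

\section{Estimation properties of the sample path}
\label{sec:est}

We work in the regression model of GN.

\begin{assum}
\label{assum}
The data satisfy $\yv_n=\Xm_n\bbeta_n+\beps_n$, where $\Xm_n$ is $n\times p$ of rank $p$, $\sup_n\|\bbeta_n\|<\infty$, $\E\beps_n=\zero$ and $\Var(\beps_n)=\sigma^2\Id_n$ with $\sigma>0$. For a positive definite $\bSigma$,
\[
n^{-1}\Xm_n^T\Xm_n\to\bSigma,\qquad n^{-1/2}\Xm_n^T\beps_n\indist\calN(\zero,\sigma^2\bSigma),\qquad n^{-1}\|\beps_n\|^2\inprob\sigma^2 .
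\]
The matrix $\Xm$ is $\Xm_n$ with its columns scaled to unit norm, $\yv\equiv n^{-1/2}\yv_n$, and $\bmu\equiv n^{-1/2}\Xm_n\bbeta_n$.
\end{assum}

Let $\Rm$ be the correlation matrix of $\bSigma$. We use only the following immediate consequences:
\begin{equation}
\label{eq:model}
\begin{gathered}
\yv=\bmu+n^{-1/2}\beps_n,\qquad \sup\nolimits_n\|\bmu\|<\infty,\\
\Gm_n\equiv\Xm^T\Xm\to\Rm,\qquad \gv_n\equiv\Xm^T\beps_n\indist\gv\sim\calN(\zero,\sigma^2\Rm).
\end{gathered}
\end{equation}
Quantities from the sample path $\LAR(\Xm,\yv)$ and its walk carry hats. Those from the population path $\LAR(\Xm,\bmu)$ do not. The latter depend on $n$ and need not converge.

\subsection{Consistency of the sample path}

\begin{theorem}
\label{thm:cons}
Let Assumption~\ref{assum} hold. Suppose that, for all large $n$, the population path is prototypical with $m\le p$ steps, where $m$, the indices $j_1,\dots,j_m$ and the signs $s_1,\dots,s_m$ do not depend on $n$. If $m\ge1$, suppose also:
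\begin{itemize}
\item[(M2)] For some $\delta>0$ and all large $n$, the inequalities \eqref{eq:sep} hold and $C_m\ge\delta$.
\end{itemize}
Then, as $n\to\infty$,
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\PP(\hat\calA_k\setminus\hat\calA_{k-1}=\{j_k\}\text{ and }\hat s_k=s_k\text{ for }k=1,\dots,m)\to1$;
\item $\hat C_k-C_k\inprob0$ for $k=1,\dots,m$;
\item $\|\hat\cv_k-\cv_k\|_\infty\inprob0$ for $k=1,\dots,m$;
\item $\hat C_k\inprob0$ for $k>m$.
\end{enumerate}
\end{theorem}

\begin{remark}
GN assume in addition a condition (M1), which bounds $|(\cv_k)_j|/C_k$ away from one for certain pairs with $k\le m$ and $j\notin\calA_k$. Lemma~\ref{lem:margin} gives such a bound for all these pairs, so (M1) follows from (M2).

GN display only \eqref{eq:sep} as (M2), and they state and use $C_m\ge\delta$ as a consequence. By Lemma~\ref{lem:margin}, it is indeed a consequence when $m<p$. For $m=p$ it is not, which is why we write it out. Section~\ref{sec:last} describes what happens without it.
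\end{remark}

\subsection{Sampling distributions of the step correlations}

Let $\Tm_n\equiv(T_{n1},\dots,T_{np})^T$, where
\[
T_{nk}\equiv\hat s_k\big(\hat A_k^{-2}-\hat A_{k-1}^{-2}\big)^{1/2}\sqrt n\,(\hat C_k-C_k).
\]
This is defined when the sample path admits all $p$ variables one at a time. We will see that this event has probability tending to one, so $\Tm_n$ may be given any value elsewhere.

To describe the limit, let $\zv=(Z_j,\ j\notin\calA_m)\sim\calN(\zero,\sigma^2\Vm)$, where $\Vm$ is the Schur complement of $\Rm_{\calA_m,\calA_m}$ in $\Rm$. Let $\Pi$ be the set of orderings $\bpi=(\pi_1,\dots,\pi_{p-m})$ of the indices outside $\calA_m$. Given $\bpi$ and $0\le i<p-m$, put $B_i\equiv\calA_m\cup\{\pi_1,\dots,\pi_i\}$, and for $j\notin B_i$ define the linear functions
\[
J^{\bpi}_{i,j}(\zv)\equiv Z_j-\E(Z_j\mid Z_{\pi_1},\dots,Z_{\pi_i}),\qquad
I^{\bpi}_{i,j}(\zv)\equiv\frac{\sigma J^{\bpi}_{i,j}(\zv)}{\{\Var J^{\bpi}_{i,j}(\zv)\}^{1/2}} .
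\]
Let $\sv_{B_i}$ be the vector of signs that assigns $s_k$ to $j_k$ and $\sign J^{\bpi}_{l-1,\pi_l}(\zv)$ to $\pi_l$. Finally, let $\calO_{\bpi}$ be the set of $\zv$ such that, for each $i$, the index $\pi_{i+1}$ is the unique maximizer over $j\notin B_i$ of
\begin{equation}
\label{eq:ratio}
\frac{|J^{\bpi}_{i,j}(\zv)|}{1-\sign(J^{\bpi}_{i,j}(\zv))\,\Rm_{j,B_i}\Rm_{B_i,B_i}^{-1}\sv_{B_i}} .
\end{equation}
These are the ordering regions in Appendix~B of GN, and the proof will show that they partition $\mathbb{R}^{p-m}$ up to a null set. The scaling of $I^{\bpi}_{i,j}$ to variance $\sigma^2$ also follows that appendix.

\begin{theorem}
\label{thm:limit}
Under the conditions of Theorem~\ref{thm:cons}, $\Tm_n\indist(T_1,\dots,T_p)^T$, where
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $(T_1,\dots,T_m)^T\sim\calN(\zero,\sigma^2\Id_m)$;
\item $(T_1,\dots,T_m)$ and $(T_{m+1},\dots,T_p)$ are independent;
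\item $\sum_{k=m+1}^pT_k^2/\sigma^2\sim\chi^2_{p-m}$, and $(T_{m+1},\dots,T_p)$ has the distribution of
\[
\sum_{\bpi\in\Pi}\Big(I^{\bpi}_{0,\pi_1}(\zv),\,I^{\bpi}_{1,\pi_2}(\zv),\dots,I^{\bpi}_{p-m-1,\pi_{p-m}}(\zv)\Big)\,\mathbb{I}(\zv\in\calO_{\bpi}).
\]
\end{enumerate}
\end{theorem}

\section{A small last correlation in the population path}
\label{sec:last}

When $m=p$, the last variable has no competitor, and \eqref{eq:sep} puts no lower bound on $C_p$. Both theorems can fail if no bound is imposed. Take $p=m=1$, $\Xm_n=\one$, $\bbeta_n=n^{-1/2}$ and independent standard normal errors. Then \eqref{eq:sep} and (M1) are vacuous, and $C_1=n^{-1/2}$. With $Z\equiv\Xm^T\beps_n\sim\calN(0,1)$, we have
\[
\hat s_1=\sign(1+Z),\qquad T_{n1}=Z+2\,\mathbb{I}(Z<-1)
\]
almost surely for every $n$. Thus the sign is wrong with a fixed positive probability, and the limit of $T_{n1}$ is not $\calN(0,1)$. The exact requirement is as follows.

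\begin{prop}
\label{prop:last}
Let $m=p$, and assume the conditions of Theorem~\ref{thm:cons} except for $C_m\ge\delta$. Then conclusion (i) of that theorem holds if and only if $\sqrt n\,C_p\to\infty$. In that case all conclusions of Theorems~\ref{thm:cons} and~\ref{thm:limit} hold.
\end{prop}

\section{Discussion}
\label{sec:disc}

The walk explains why the limit distribution has two parts. During the first $m$ moves, the velocity is a small perturbation of a deterministic vector, so the faces visited are those of the population walk. After move $m$, the signal contributes nothing to the velocity, which is then of order $n^{-1/2}$. Speed has no effect on the route, so the remaining order is asymptotically that of a walk driven by a normal vector. On both parts, \eqref{eq:knot} identifies $T_{nk}$ as a Gram--Schmidt coordinate of the noise.

We have not revisited the stopping rule and bootstrap that GN build on these theorems. Our constant $\tau$ deteriorates geometrically with the number of variables, so a growing $p$ would call for a finer argument. Ties in the population path also remain excluded, since they correspond to moves that are not simple.

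\appendix

\section{Proofs of results from Section~\ref{sec:walk}}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
(i) By induction it suffices to treat one move. With $B=B(\uv)$ and $\dv_0=\Mm_B(\Gm)\bv\ne\zero$,
\[
\frac1{t_1}=\max_{j\notin B,\ s=\pm1}\ \frac{s(\dv_0)_j}{1-s(\uv)_j}>0 .
\]
The right side is continuous in $(\Gm,\uv,\bv)$ while $\uv$ stays in its face. Hence $(t_1',\uv_1')\to(t_1,\uv_1)$. Coordinates that are unfrozen in $\uv_1$ are then eventually unfrozen in $\uv_1'$. Some new coordinate is frozen in $\uv_1'$, so it must be the single new one of $\uv_1$, and by convergence it has the same sign.

(ii) Let $\uv(t)$ be the position. The displacement $\uv(t)-\uv$ is a linear combination of $\dv_0,\dots,\dv_k$ with weights summing to $t$, and $\Mm_B\dv_i=\Mm_B\bv$ for $i\le k$ by \eqref{eq:M}. Hence $\Mm_B\uv(t)=\Mm_B\uv+t\Mm_B\bv$. Since $\uv(t)_B=(\uv_k)_B$, this is the stated formula.

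(iii) There are finitely many faces, so fix one, with frozen set $B\ne\{1,\dots,p\}$. This fixes the vector $\hv$ in (ii). The coordinates of $\dv=\Mm_B\bv$ outside $B$ form a surjective linear function of $\bv$. If the walk ends on this face, then $\dv=\zero$. If its move from this face freezes two coordinates $j\ne j'$ at the same time $t>0$, then
\[
((\dv)_j,(\dv)_{j'})=t^{-1}\big(\pm1-(\hv)_j,\ \pm1-(\hv)_{j'}\big),
\]
so this pair lies on one of at most four fixed lines in $\mathbb{R}^2$. Either event confines $\bv$ to a null set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lar}]
(i) The walk starts along $t\,\Xm^T\bmu=t\cv_1$. It makes no move if $C_1=0$, and otherwise $t_1=1/C_1$ and $\uv_1=\cv_1/C_1$.

Suppose that $t_i=1/C_i$ and $\uv_i=\cv_i/C_i$ for $1\le i\le k$. The sets $\calA_i=B(\uv_i)$ are then nested, so $\bmu_{k-1}+C_k\vv_k$ lies in the column space of $\Xm_k$. Also $\Xm_k^T(\bmu-\bmu_{k-1}-C_k\vv_k)=C_k\one-C_k\one=\zero$. Thus $\bmu_{k-1}+C_k\vv_k=\Pm_k\bmu$, and
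\begin{equation}
\label{eq:fit}
\bmu_{k-1}+\gamma\av_k=\Pm_k\bmu-\lambda\vv_k,\qquad\text{where }\lambda\equiv C_k-\gamma A_k .
\end{equation}
By \eqref{eq:M}, $\dv_k=\Xm^T(\Id-\Pm_k)\bmu$, so \eqref{eq:fit} gives $\cv_k-\gamma\wv_k=\dv_k+\lambda\Xm^T\vv_k$. Dividing by $\lambda>0$ and comparing with the case $\gamma=0$, we obtain
\[
(\cv_k-\gamma\wv_k)/\lambda=\uv_k+(1/\lambda-t_k)\dv_k .
\]
For $\lambda>0$, we have $f_{k,j}(\gamma)=0$ exactly when coordinate $j$ of this vector is $\pm1$. If $\dv_k\ne\zero$, the step therefore ends at $\lambda=1/t_{k+1}$, giving $\cv_{k+1}=\lambda\uv_{k+1}$ and $C_{k+1}=\lambda$. If $\dv_k=\zero$, it ends at $\lambda=0$ with $\cv_{k+1}=\dv_k=\zero$, and both procedures stop. In either case $C_{k+1}=C_k-\gamma_kA_k$.

(ii) Use \eqref{eq:fit} at the start of step $k$ and at the end of step $k-1$:
\[
\Pm_k\bmu-C_k\vv_k=\bmu_{k-1}=\Pm_{k-1}\bmu-C_k\vv_{k-1},
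\]
the second equality being trivial for $k=1$. Hence $C_k(\vv_k-\vv_{k-1})=(\qv_k^T\bmu)\qv_k$. As $\qv_k$ is orthogonal to $\vv_{k-1}$, we have $\|\vv_k-\vv_{k-1}\|^2=A_k^{-2}-A_{k-1}^{-2}$, which gives \eqref{eq:knot} up to sign. Coordinate $j_k$ reached $s_k$ from inside $(-1,1)$ with velocity $\xv_{j_k}^T(\Id-\Pm_{k-1})\bmu$, so $\qv_k^T\bmu$ has sign $s_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Let $1\le k<m$ and $j\notin\calA_{k+1}$. The function $f_{k,j}$ in \eqref{eq:f} is concave and vanishes at $\gamma_{k,j}$, and $A_k\gamma_{k,j}\le C_k\le K$. By Lemma~\ref{lem:lar}(i) and \eqref{eq:sep},
\[
C_{k+1}-|(\cv_{k+1})_j|=f_{k,j}(\gamma_k)\ge\frac{\gamma_{k,j}-\gamma_k}{\gamma_{k,j}}\,f_{k,j}(0)\ge\frac{\delta}{K}\big(C_k-|(\cv_k)_j|\big).
\]
Induction from the first part of \eqref{eq:sep} gives $C_k-|(\cv_k)_j|\ge K(\delta/K)^k\ge\tau C_k$ for $k\le m$ and $j\notin\calA_k$. For the other claim, $C_1\ge\delta$ if some $j\ne j_1$ exists. Likewise, if $k<m$ and some $j\notin\calA_{k+1}$ exists, then $C_{k+1}=C_k-\gamma_kA_k\ge A_k(\gamma_{k,j}-\gamma_k)\ge\delta$.
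\end{proof}

\section{Proofs of results from Sections~\ref{sec:est} and~\ref{sec:last}}

Since $C_1\le\|\bmu\|$ is bounded, Lemma~\ref{lem:margin} applies for all large $n$ with the same $K$ and $\tau$. The population walk ends after move $m$, so $\Mm_{\calA_m}(\Gm_n)\Xm^T\bmu=\zero$. By \eqref{eq:M}, for every $B\supseteq\calA_m$,
\begin{equation}
\label{eq:noise}
\Xm^T(\Id-\Pm_B)\bmu=\zero\qquad\text{and}\qquad\Mm_B(\Gm_n)\Xm^T\yv=n^{-1/2}\Mm_B(\Gm_n)\gv_n .
\end{equation}
Let $\calL_n$ be the event in Theorem~\ref{thm:cons}(i). It says that the first $m$ moves of the sample and population walks reach the same faces.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
It suffices to show that every subsequence has a further subsequence along which (i)--(iv) hold. By boundedness we may thus assume that $\Xm^T\bmu\to\bv^\circ$ and that $\uv_k\to\uv_k^\circ$ and $t_k\to t_k^\circ$ for $0\le k\le m$. Here $t_k^\circ\in[1/K,1/\delta]$ for $k\ge1$. By Lemma~\ref{lem:margin}, $\uv_k^\circ$ lies in the same face as $\uv_k$. Passing to the limit in \eqref{eq:move} gives
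\[
\uv_{k+1}^\circ=\uv_k^\circ+(t_{k+1}^\circ-t_k^\circ)\,\Mm_{\calA_k}(\Rm)\bv^\circ,\qquad 0\le k<m .
\]
The left side is a point of the cube with exactly one more frozen coordinate than $\uv_k^\circ$. These are therefore the first $m$ moves of $W(\Rm,\zero,\bv^\circ)$, and they are simple.

The sample walk is $W(\Gm_n,\zero,\Xm^T\yv)$, and $(\Gm_n,\Xm^T\yv)\inprob(\Rm,\bv^\circ)$ by \eqref{eq:model}. Lemma~\ref{lem:walk}(i) gives $\PP(\calL_n)\to1$ and $(\hat t_k,\hat\uv_k)\inprob(t_k^\circ,\uv_k^\circ)$ for $k\le m$. Thus $\hat C_k=1/\hat t_k$ and $\hat\cv_k=\hat\uv_k/\hat t_k$ have the same limits as $C_k$ and $\cv_k$. This proves (i)--(iii).

For (iv), we may assume $m<p$. On $\calL_n$, a further move must carry a coordinate outside $\calA_m$ to $\pm1$ within time $1/\hat C_{m+1}$. Hence, for $k>m$,
\[
\hat C_k\le\hat C_{m+1}\le\frac{\|\hat\dv_m\|_\infty}{1-\max_{j\notin\calA_m}|(\hat\uv_m)_j|},
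\]
which also holds if there is no further move. The numerator is $O_p(n^{-1/2})$ by \eqref{eq:noise}, and the denominator has a positive limit in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Reduction to the noise.} Given $\bpi\in\Pi$, apply Gram--Schmidt to the columns of $\Xm$ in the order $(j_1,\dots,j_m,\bpi)$. By \eqref{eq:M}, the resulting orthonormal vectors are the rows of $\Lm_{\bpi}(\Gm_n)\Xm^T$, where
\[
(\Lm_{\bpi}(\Gm)\bv)_k\equiv\frac{(\Mm_B(\Gm)\bv)_j}{\{(\Mm_B(\Gm)\Gm)_{j,j}\}^{1/2}},
\]
with $j$ the $k$th index in the order and $B$ the set of earlier indices. The matrix $\Lm_{\bpi}(\Gm)$ is continuous in $\Gm$, and $\Lm_{\bpi}(\Gm_n)\Gm_n\Lm_{\bpi}(\Gm_n)^T=\Id_p$. Therefore
\begin{equation}
\label{eq:white}
\Lm_{\bpi}(\Rm)\gv\sim\calN(\zero,\sigma^2\Id_p)\qquad\text{and}\qquad\|\Lm_{\bpi}(\Rm)\gv\|^2=\gv^T\Rm^{-1}\gv
\end{equation}
for each fixed $\bpi$.

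Suppose that $\calL_n$ occurs and that the remaining indices enter one at a time in the order $\bpi$. Then $T_{nk}=\hat\qv_k^T\beps_n$ for every $k$. For $k\le m$, this follows by subtracting \eqref{eq:knot} for $\bmu$ from \eqref{eq:knot} for $\yv$, since $s_k$, $A_k$, $A_{k-1}$ and $\qv_k$ are the same in the two paths. For $k>m$, it follows from \eqref{eq:knot} for $\yv$, since $C_k=0$ and, by \eqref{eq:noise}, $\hat\qv_k^T\bmu=0$. Thus $\Tm_n=\Lm_{\bpi}(\Gm_n)\gv_n$.

\emph{Convergence.} Let $\calF$ be the face of $\uv_m$, and let $\sv\equiv(\uv_m)_{\calA_m}$ be its vector of signs. Since $\dv_m=\zero$, Lemma~\ref{lem:walk}(ii) gives
\[
\uv_m=(\Gm_n)_{\cdot,\calA_m}(\Gm_n)_{\calA_m,\calA_m}^{-1}\sv\ \to\ \uv^\circ\equiv\Rm_{\cdot,\calA_m}\Rm_{\calA_m,\calA_m}^{-1}\sv,
\]
and $\uv^\circ\in\calF$ by Lemma~\ref{lem:margin}. (If $m=0$, then $\uv^\circ=\zero$.) Redefine $\hat\uv_m\equiv\uv^\circ$ off $\calL_n$. Then $\hat\uv_m\in\calF$, and Theorem~\ref{thm:cons} with \eqref{eq:model} gives
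\[
(\Gm_n,\hat\uv_m,\gv_n)\indist(\Rm,\uv^\circ,\gv).
\]
On $\calL_n$, the sample walk after move $m$ visits the same points as $W(\Gm_n,\hat\uv_m,\gv_n)$, because by \eqref{eq:noise} their velocities differ only by the factor $\sqrt n$.

By Lemma~\ref{lem:walk}(i), the triples $(\Gm,\uv,\bv)$ that give a regular walk form an open subset of those with $\uv\in\calF$, and on this subset the order $\bpi$ of freezing is locally constant. The map $(\Gm,\uv,\bv)\mapsto\Lm_{\bpi}(\Gm)\bv$ is thus continuous there. By Lemma~\ref{lem:walk}(iii), the subset contains $(\Rm,\uv^\circ,\gv)$ almost surely. The portmanteau and continuous mapping theorems now show that the sample walk is regular with probability tending to one and that
\[
\Tm_n\indist(T_1,\dots,T_p)^T\equiv\Lm_{\bpi^\circ}(\Rm)\gv,
\]
where $\bpi^\circ$ is the order of freezing in $W(\Rm,\uv^\circ,\gv)$.

\emph{Identification of the limit.} From here on, $\Mm_B$ means $\Mm_B(\Rm)$, so that $\Mm_B\gv=\gv-\E(\gv\mid\gv_B)$. Take $\zv$ to be the part of $\Mm_{\calA_m}\gv$ outside $\calA_m$. It has the law $\calN(\zero,\sigma^2\Vm)$ and is independent of $\gv_{\calA_m}$. Conditioning on $\gv_{B_i}$ is the same as conditioning on $(\gv_{\calA_m},Z_{\pi_1},\dots,Z_{\pi_i})$, so
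\[
(\Mm_{B_i}\gv)_j=J^{\bpi}_{i,j}(\zv),\qquad(\Lm_{\bpi}(\Rm)\gv)_{m+i+1}=I^{\bpi}_{i,\pi_{i+1}}(\zv).
\]
Almost surely none of the $J^{\bpi}_{i,j}(\zv)$ is zero. Suppose that $W(\Rm,\uv^\circ,\gv)$ has frozen the set $B_i$ with signs $\sv_{B_i}$, as is the case for $i=0$. Since $\Mm_{B_i}\uv^\circ=\zero$, Lemma~\ref{lem:walk}(ii) shows that coordinate $j\notin B_i$ follows the line
\[
t\mapsto\Rm_{j,B_i}\Rm_{B_i,B_i}^{-1}\sv_{B_i}+tJ^{\bpi}_{i,j}(\zv).
\]
This line is inside $(-1,1)$ at the nonnegative time when the move starts. It next meets the boundary at the value $\sign J^{\bpi}_{i,j}(\zv)$, at a positive time equal to the reciprocal of \eqref{eq:ratio}. The maximizer of \eqref{eq:ratio} therefore freezes next, with that sign. By induction on $i$, the events $\{\bpi^\circ=\bpi\}$ and $\{\zv\in\calO_{\bpi}\}$ agree almost surely. This gives the representation in (iii).

Finally, the first $m$ coordinates of $\Lm_{\bpi}(\Rm)\gv$ do not depend on $\bpi$ and are functions of $\gv_{\calA_m}$. So (i) follows from \eqref{eq:white}, and (ii) holds because $(T_{m+1},\dots,T_p)$ is a function of $\zv$. By \eqref{eq:white}, the sum of squares of the last $p-m$ coordinates is also the same for all $\bpi$. For any fixed $\bpi$ it has the law $\sigma^2\chi^2_{p-m}$, which completes (iii).
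\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:last}]
Lemma~\ref{lem:margin} gives $C_k\ge\delta$ for $k<p$, so the proof of Theorem~\ref{thm:cons}(i)--(iii) applies to the first $p-1$ steps. When the two paths agree on these steps, only $j_p$ remains. It enters the sample path with the sign of $\sqrt n\,\qv_p^T\yv=\theta_n+\zeta_n$, provided this is nonzero, where $\theta_n\equiv\sqrt n\,\qv_p^T\bmu$ has sign $s_p$ and $\zeta_n\equiv\qv_p^T\beps_n\indist\calN(0,\sigma^2)$ by \eqref{eq:model} and \eqref{eq:white}. Thus $\PP(\calL_n)\to1$ if and only if $|\theta_n|\to\infty$.

In the last population move, coordinate $j_p$ travels a distance of at least $\tau$ in time at most $1/C_p$. Together with $\|(\Id-\Pm_{p-1})\xv_{j_p}\|\le1$ and \eqref{eq:knot}, this gives
\[
\tau C_p\le|\xv_{j_p}^T(\Id-\Pm_{p-1})\bmu|\le|\qv_p^T\bmu|\le C_p/A_p .
\]
Since $A_p^{-2}=\uv_p^T\Gm_n^{-1}\uv_p$ is bounded, $|\theta_n|\to\infty$ is equivalent to $\sqrt n\,C_p\to\infty$.

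Suppose that this holds. On $\calL_n$, \eqref{eq:knot} gives $\hat C_p-C_p=C_p\zeta_n/\theta_n\inprob0$, and $\hat\cv_p-\cv_p=(\hat C_p-C_p)\uv_p$. Theorem~\ref{thm:cons}(iv) is trivial for $m=p$. Lastly, on $\calL_n$ we have $\Tm_n=\Lm_{\bpi}(\Gm_n)\gv_n$ as before, with $\bpi$ the empty ordering, so $\Tm_n\indist\calN(\zero,\sigma^2\Id_p)$ by \eqref{eq:white}.
\end{proof}

\end{document}
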